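\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\wGL{\mathsf{wGL}_n}
\newcommand\GL{\mathsf{GL}}
\newcommand\G{\mathcal{G}\mathsf{wGL}_n}
\newcommand\cut{\mathrm{Cut}}
\newcommand\lit{\mathrm{Lit}}
\newcommand\tp{\mathrm{tp}}
\newcommand\set[1]{\left\{#1\right\}}
\newcommand\allows{\mathrel{\triangleright}}

\title{Short Proofs of Cut Elimination and Uniform Lyndon Interpolation
for Sacchetti's Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sacchetti's logics \(\wGL\) are the \(n\)-transitive relatives of the provability
logic \(\GL\). Using non-wellfounded proofs, Sierra Miranda and Studer showed that
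they have effective cut elimination and uniform Lyndon interpolation.
We give short, self-contained proofs of both theorems for all \(n\geq 1\).
First, we eliminate cuts by evaluating a finite derivation under a Boolean valuation.
Second, and independently, we write down the uniform Lyndon interpolant by a finite
recursion and verify it with a product of Kripke models.
No non-wellfounded proofs, fixed point theorems or equational systems are needed.
The construction also bounds the modal depth and the size of the interpolant.
\end{abstract}

\section{Introduction}

In provability logic, \(\Box\phi\) says that \(\phi\) has a proof in a given
arithmetical theory. The central system of the subject is \(\GL\).
While investigating which modal logics share its fixed point property,
Sacchetti~\cite{sacchetti} weakened L\"ob's axiom to
\(\Box(\Box^n\phi\to\phi)\to\Box\phi\). The resulting logic is called \(\wGL\), and
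the case \(n=1\) is \(\GL\).

Uniform interpolation for \(\GL\) is due to Shavrukov~\cite{shavrukov}.
Visser~\cite{visser} reproved it with layered bisimulations, and
Kurahashi~\cite{kurahashi} refined that proof to respect polarities, which gives
uniform Lyndon interpolation.
For general \(n\), Iwata~\cite{iwata} proved Lyndon interpolation, showed
semantically that cut is admissible in a sequent calculus, and asked for an effective
elimination procedure.
Sierra Miranda and Studer~\cite{source} gave such a procedure and went on to prove
that every \(\wGL\) has uniform Lyndon interpolation.
Their interpolation proof uses two non-wellfounded calculi, cut elimination and
translations between calculi, cyclic interpolation templates, and equational systems
that track polarity and depth. These systems are solved with the fixed points of
Kurahashi and Okawa~\cite{ko}.

Our contributions are as follows.
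\begin{enumerate}
  \item We prove effective cut elimination for the wellfounded calculus
    of~\cite{source} using finite derivations only (Theorem~\ref{thm:cut}).
    A single inversion lemma replaces the cyclic proofs and the cut reductions.
  \item We prove uniform Lyndon interpolation (Theorem~\ref{thm:ulip}) with no
    sequent calculus at all. The only result taken from the literature is the
    canonical model theorem for normal modal logics.
    The main point is the shape of the interpolant: its universal part is a
    conjunction \(\Box\varepsilon_1\wedge\dots\wedge\Box^n\varepsilon_n\), and
    passing to a successor just rotates the \(\varepsilon_i\).
    This observation (Lemma~\ref{lem:unfold}) replaces the solution of fixed point
    equations.
  \item We read off that, for fixed \(n\), the interpolant has linear modal depth and
    at most exponentially many subformulas (Corollary~\ref{cor:size}).
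\end{enumerate}
The results of~\cite{source} about the non-wellfounded calculi themselves are neither
used nor reproved here.

Several ingredients come from earlier work.
Rotating an \(n\)-tuple of sets and counting its elements is the termination argument
used in~\cite{source} to turn non-wellfounded proofs into finite ones.
Terminating proof search for \(\GL\) goes back to~\cite{sv}, and it drives the cut
elimination of~\cite{grs}.
Our inversion lemma combines Iwata's L\"ob rule~\cite{iwata} with a valuation in the
style of Kleene's slash, as used by Je\v{r}\'abek~\cite{jerabek} for transitive modal
logics.
Building a model from pairs of a type and a world, with an induction on the boxed
formulas of the type, is Visser's method~\cite{visser,kurahashi}; having an explicit
interpolant lets us do without his layered bisimulations.
Reading interpolants off types is familiar from \(\mathsf K\), see~\cite{six}.
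Finally, Lemma~\ref{lem:unfold} is an elementary relative of the fixed points of shape
\(\Box\phi(\top)\) from~\cite{ko} on which~\cite{source} relies.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and introduces profiles, the counting device
common to both proofs. Section~\ref{sec:cut} treats cut elimination.
Section~\ref{sec:ulip} treats interpolation and can be read directly after
Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sacchetti's Logics}

Throughout, \(n\geq1\) is fixed. Formulas are built from variables and \(\bot\) by
\(\to\) and \(\Box\). The connectives \(\top,\neg,\wedge,\vee\) are the usual
abbreviations, \(\Diamond\alpha\) is \(\neg\Box\neg\alpha\), and \(\Box^k\) is a string
of \(k\) boxes. The empty conjunction is \(\top\) and the empty disjunction is
\(\bot\).

\begin{definition}
  A \emph{derivation} in \(\wGL\) is a finite list of formulas, each of which is a
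  tautology, an instance of
  \[
    (\mathrm K)\quad \Box(\alpha\to\beta)\to(\Box\alpha\to\Box\beta)
    \qquad\text{or}\qquad
    (\mathrm L_n)\quad \Box(\Box^n\alpha\to\alpha)\to\Box\alpha,
  \]
  or follows from earlier ones by modus ponens or necessitation.
  We write \(\vdash\alpha\) if some derivation ends in \(\alpha\).
\end{definition}

\begin{lemma}[\cite{sacchetti}]\label{lem:trans}
  \(\vdash\Box\alpha\to\Box^{n+1}\alpha\).
\end{lemma}
\begin{proof}
  Put \(\chi=\alpha\wedge\Box^n\alpha\). From \(\vdash\Box^n\chi\to\Box^n\alpha\) we
  get \(\vdash\alpha\to(\Box^n\chi\to\chi)\).
  So \(\Box\alpha\) implies \(\Box(\Box^n\chi\to\chi)\), hence \(\Box\chi\) by
  \((\mathrm L_n)\), hence \(\Box^{n+1}\alpha\).
\end{proof}

A relation \(R\) is \emph{\(n\)-transitive} if \(R^{n+1}\subseteq R\).
A \emph{\(\wGL\)-model} is a finite Kripke model whose relation is \(n\)-transitive and
has no cycles (in particular, no loops).

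\begin{lemma}\label{lem:sound}
  Every theorem of \(\wGL\) is true at every world of every \(\wGL\)-model.
\end{lemma}
\begin{proof}
  Only \((\mathrm L_n)\) needs checking. Let \(w\not\models\Box\alpha\).
  Among the successors of \(w\) that refute \(\alpha\), choose \(v\) maximal for the
  transitive closure of \(R\).
  If \(vR^nu\), then \(wRu\), so \(u\models\alpha\) by maximality.
  Thus \(v\not\models\Box^n\alpha\to\alpha\).
\end{proof}

The \emph{canonical model} has as worlds the maximal \(\wGL\)-consistent sets, with
\(xR_cy\) iff \(\Box\alpha\in x\) implies \(\alpha\in y\) for all \(\alpha\).
As for any normal modal logic, a formula is true at \(x\) iff it belongs to \(x\), and
it is a theorem iff it belongs to every \(x\) \cite[Section~4.2]{bdv}.
The letters \(x,y\) always denote worlds of this model.

\subsection{Interpolation}

A \emph{literal} is a variable or a negated variable. A formula is in \emph{negation
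normal form} (NNF) if it is built from literals, \(\top\) and \(\bot\) by
\(\wedge,\vee,\Box,\Diamond\).
Let \(\lit(\phi)\) contain \(p\) when \(p\) occurs positively in \(\phi\), and
\(\neg p\) when \(p\) occurs negatively in \(\phi\).
Pushing negations inwards turns \(\phi\) into an equivalent formula in NNF built from
exactly the literals in \(\lit(\phi)\).

\begin{definition}\label{def:ulip}
  Let \(V\) be a set of literals. A \emph{uniform Lyndon interpolant} of \(\phi\) over
  \(V\) is a formula \(\iota\) such that
  \begin{enumerate}
    \item \(\lit(\iota)\subseteq\lit(\phi)\cap V\),
    \item \(\vdash\phi\to\iota\), and
    \item \(\vdash\iota\to\psi\) whenever \(\vdash\phi\to\psi\) and
      \(\lit(\psi)\subseteq V\).
  \end{enumerate}
  \emph{Uniform Lyndon interpolation} is the statement that such an \(\iota\) exists
  for all \(\phi\) and \(V\).
\end{definition}

The pair of vocabularies \((V_+,V_-)\) of~\cite{source} corresponds to
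\(V=V_+\cup\set{\neg p\mid p\in V_-}\).
Following~\cite{kurahashi}, we require in addition that
\(\lit(\iota)\subseteq\lit(\phi)\).

\subsection{Profiles}

\begin{definition}
  Let \(B\) be a finite set of formulas. A \emph{profile} over \(B\) is a tuple
  \(P=(P_1,\dots,P_n)\) of subsets of \(B\). Its \emph{rank} and its \emph{rotation}
  are
  \[
    |P|=|P_1|+\dots+|P_n|
    \qquad\text{and}\qquad
    \rho P=(P_2,\dots,P_n,P_1).
  \]
  The profile \(P(X)\) of a set or multiset \(X\) of formulas is given by
  \(P(X)_i=\set{\alpha\in B\mid\Box^i\alpha\in X}\).
\end{definition}

Profiles are compared by componentwise inclusion, and their ranks are at most
\(n|B|\). Rotation preserves inclusion and rank, and \(\rho^nP=P\).

\begin{lemma}\label{lem:rotation}
  Suppose that \(\Box\gamma\in X\) implies \(\gamma,\Box^n\gamma\in Y\) for all
  \(\gamma\). Then \(\rho P(X)\subseteq P(Y)\).
  If moreover some \(\alpha\in B\) has \(\Box\alpha\notin X\) and
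  \(\Box^n\alpha\in Y\), then \(|P(X)|<|P(Y)|\).
\end{lemma}
\begin{proof}
  For \(1\leq i<n\), \(\Box^{i+1}\gamma\in X\) gives \(\Box^i\gamma\in Y\), and
  \(\Box\gamma\in X\) gives \(\Box^n\gamma\in Y\). This is the inclusion.
  The formula \(\alpha\) lies in the last component of \(P(Y)\) but not in that of
  \(\rho P(X)\).
\end{proof}

\section{Effective cut elimination}\label{sec:cut}

\subsection{Wellfounded calculus}

A \emph{sequent} \(S\) has the form \(\Gamma\Rightarrow\Delta\) with finite multisets
\(\Gamma,\Delta\) of formulas, and \(S^\flat\) denotes
\(\bigwedge\Gamma\to\bigvee\Delta\).
The calculus \(\G\) of~\cite{source}, a variant of Iwata's, has the rules
\begin{gather*}
  \frac{}{p,\Gamma\Rightarrow p,\Delta}\;\mathrm{ax}
  \qquad
  \frac{}{\bot,\Gamma\Rightarrow\Delta}\;{\bot}\mathrm L
  \qquad
  \frac{\Gamma\Rightarrow\Delta}{\Gamma\Rightarrow\bot,\Delta}\;{\bot}\mathrm R
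  \qquad
  \frac{\phi,\Gamma\Rightarrow\psi,\Delta}
       {\Gamma\Rightarrow\phi\to\psi,\Delta}\;{\to}\mathrm R
  \\[1ex]
  \frac{\Gamma\Rightarrow\phi,\Delta\qquad\psi,\Gamma\Rightarrow\Delta}
       {\phi\to\psi,\Gamma\Rightarrow\Delta}\;{\to}\mathrm L
  \qquad
  \frac{\Sigma,\Box^n\Sigma,\Box^n\phi\Rightarrow\phi}
       {\Box\Sigma,\Gamma\Rightarrow\Box\phi,\Delta}\;\Box
\end{gather*}
The rule \(\cut\) infers \(\Gamma\Rightarrow\Delta\) from
\(\Gamma\Rightarrow\Delta,\chi\) and \(\chi,\Gamma\Rightarrow\Delta\).
Recursion on \(\phi\) yields a cut-free proof of every \emph{identity sequent}
\(\phi,\Gamma\Rightarrow\phi,\Delta\): use \(({\to}\mathrm R)\) and
\(({\to}\mathrm L)\) for an implication, and \((\Box)\) with \(\Sigma=\set\alpha\) for
\(\Box\alpha\).

\begin{lemma}\label{lem:hilbert}
  From a proof of \(S\) in \(\G+\cut\) one can compute a derivation of \(S^\flat\).
\end{lemma}
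\begin{proof}
  We use recursion on the proof. All rules but \((\Box)\) are propositionally valid.
  From the premise of \((\Box)\), necessitation and \((\mathrm K)\) give
  \(\bigwedge\Box\Sigma\wedge\bigwedge\Box^{n+1}\Sigma\to\Box(\Box^n\phi\to\phi)\).
  Lemma~\ref{lem:trans} and \((\mathrm L_n)\) turn this into
  \(\bigwedge\Box\Sigma\to\Box\phi\).
\end{proof}

\subsection{Cut elimination}

We build a cut-free proof from the root upwards, keeping a derivation for each open
sequent. The next lemma extracts from that derivation the modal inference to be used.

\begin{lemma}[Inversion]\label{lem:inversion}
  Let \(S\) be \(\Pi,\Box\Sigma\Rightarrow\Box\Theta,\Lambda\), where \(\Pi\) and
  \(\Lambda\) are disjoint multisets of variables, and let
  \(\sigma=\bigwedge\Sigma\wedge\bigwedge\Box^n\Sigma\).
  From a derivation \(D\) of \(S^\flat\) one can compute some \(\theta\in\Theta\) and a
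  derivation of \(\sigma\to\theta\).
\end{lemma}
\begin{proof}
  Let \(C\) be the least set that contains \(\Sigma\) and all lines of \(D\) and
  satisfies
  \begin{enumerate}
    \item[(a)] if \((\alpha\to\beta)\in C\) and \(\alpha\in C\), then \(\beta\in C\);
    \item[(b)] if \((\Box^n\alpha\to\alpha)\in C\), then \(\alpha\in C\).
  \end{enumerate}
  Both clauses add only subformulas, so \(C\) is finite and can be computed.

  While generating \(C\), we produce a derivation of \(\sigma\to\alpha\) for each
  \(\alpha\in C\). For the initial elements and for (a) this is propositional.
  For (b), suppose we have derived \(\sigma\to(\Box^n\alpha\to\alpha)\).
  Necessitation, \((\mathrm K)\) and \((\mathrm L_n)\) give
  \(\Box\sigma\to\Box\alpha\), and hence \(\Box^n\sigma\to\Box^n\alpha\).
  Lemma~\ref{lem:trans} gives \(\Box^n\gamma\to\Box^{2n}\gamma\) for
  \(\gamma\in\Sigma\), and hence \(\sigma\to\Box^n\sigma\).
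  We obtain \(\sigma\to\Box^n\alpha\), and so \(\sigma\to\alpha\).

  It remains to see that \(C\) meets \(\Theta\). Treat variables and boxed formulas as
  atoms, and consider the Boolean valuation under which \(p\) is true iff \(p\in\Pi\),
  and \(\Box\alpha\) is true iff \(\alpha\in C\).
  Tautologies are true, instances of \((\mathrm K)\) are true by (a), and instances of
  \((\mathrm L_n)\) are true by (b). Modus ponens preserves truth.
  A line \(\Box\alpha\) obtained by necessitation is true because \(\alpha\) is a line
  of \(D\). Hence \(S^\flat\) is true.
  The formulas in \(\Pi,\Box\Sigma\) are true and those in \(\Lambda\) are false, so
  some \(\Box\theta\in\Box\Theta\) is true. That is, \(\theta\in C\).
\end{proof}

\begin{theorem}\label{thm:cut}
  There is an algorithm that transforms every proof in \(\G+\cut\) into a proof in
  \(\G\) of the same sequent.
\end{theorem}
\begin{proof}
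  Let \(B\) be the set of subformulas of the end sequent.
  Call \(\Gamma\Rightarrow\Delta\) a \emph{\(B\)-sequent} if all members of \(\Delta\)
  are in \(B\) and all members of \(\Gamma\) have the form \(\Box^k\alpha\) with
  \(k\geq0\) and \(\alpha\in B\).
  By Lemma~\ref{lem:hilbert}, it suffices to compute a cut-free proof of a
  \(B\)-sequent \(S=(\Gamma\Rightarrow\Delta)\) from a derivation of \(S^\flat\).
  We use recursion on \(n|B|-|P(\Gamma)|\), with a secondary recursion on the number
  of symbols in \(S\), and apply the first case that fits.

  \emph{Case 1: \(\bot\in\Gamma\), or \(\Gamma\) and \(\Delta\) share a formula.}
  Then \(S\) is an instance of \(({\bot}\mathrm L)\) or an identity sequent.

  \emph{Case 2: \(S\) is the conclusion of an instance of \(({\bot}\mathrm R)\),
  \(({\to}\mathrm L)\) or \(({\to}\mathrm R)\).}
  Each premise \(S'\) is a \(B\)-sequent with fewer symbols, and its left side retains
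  all boxed members of \(\Gamma\).
  Since \(S^\flat\to(S')^\flat\) is a tautology, we have a derivation of
  \((S')^\flat\). Recurse on the premises and apply the rule.

  \emph{Case 3: otherwise.} Then \(S\) is as in Lemma~\ref{lem:inversion}.
  The lemma supplies \(\theta\in\Theta\) and, after a propositional step, a derivation
  of \((S')^\flat\) for the \(B\)-sequent
  \[
    S'=(\Sigma,\Box^n\Sigma,\Box^n\theta\Rightarrow\theta).
  \]
  Here \(\theta\in B\), and \(\Box\theta\notin\Gamma\) because Case~1 does not apply.
  By Lemma~\ref{lem:rotation}, the profile of the left side of \(S'\) has larger rank
  than \(P(\Gamma)\). Recurse on \(S'\) and apply \((\Box)\).
\end{proof}

\section{Uniform Lyndon Interpolation}\label{sec:ulip}

Fix a formula \(\phi\) in NNF. Let \(\Phi\) be the set of its subformulas as a formula
in NNF, with literals treated as atomic. The literals in \(\Phi\) are thus those of
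\(\lit(\phi)\). In this section profiles are taken over
\[
  B=\set{\alpha\mid\Box\alpha\in\Phi}\cup\set{\neg\alpha\mid\Diamond\alpha\in\Phi}.
\]

\subsection{Types}

\begin{definition}
  A \emph{type} is a pair \(\tp(x)=(x\cap\Phi,P(x))\), where \(x\) is a world of the
  canonical model. We denote the components of a type \(s\) by \(T_s\) and \(P_s\), and
  write \(\alpha\in s\) for \(\alpha\in T_s\).
  For a profile \(P=(P_1,\dots,P_n)\) and types \(s,t\), put
  \begin{align*}
    P\allows t &\quad\text{iff}\quad
      P_1\cap\Phi\subseteq T_t\ \text{ and }\ \rho P\subseteq P_t,\\
    s\allows t &\quad\text{iff}\quad P_s\allows t,\\
    s\prec t &\quad\text{iff}\quad s\allows t\ \text{ and }\ |P_s|<|P_t|.
  \end{align*}
\end{definition}

There are finitely many types. If \(P\allows t\), then either \(P_t=\rho P\) or
\(|P_t|>|P|\).

\begin{lemma}\label{lem:types}\leavevmode
  \begin{enumerate}
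    \item The relations \(\allows\) and \(\prec\) on types are \(n\)-transitive.
    \item If \(P\subseteq P(x)\) and \(xR_cy\), then \(P\allows\tp(y)\).
    \item If \(\Diamond\alpha\in x\cap\Phi\), there is \(y\) with \(xR_cy\),
      \(\alpha\in y\) and \(\tp(x)\prec\tp(y)\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  Note that \(P\subseteq Q\) and \(Q\allows t\) imply \(P\allows t\).

  1. If \(s_0\allows\cdots\allows s_n\allows t\), then
  \(P_{s_0}=\rho^nP_{s_0}\subseteq P_{s_n}\), so \(s_0\allows t\).
  The claim for \(\prec\) follows.

  2. By Lemma~\ref{lem:trans}, \(\Box\gamma\in x\) implies
  \(\gamma,\Box^n\gamma\in y\). So \(P(x)_1\subseteq y\), and
  \(\rho P(x)\subseteq P(y)\) by Lemma~\ref{lem:rotation}.

  3. Since \(\Box\neg\alpha\notin x\), axiom \((\mathrm L_n)\) gives
  \(\Box(\Box^n\neg\alpha\to\neg\alpha)\notin x\).
  So some successor \(y\) of \(x\) contains \(\Box^n\neg\alpha\) and \(\alpha\).
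  Then \(\tp(x)\allows\tp(y)\) by part~2, and \(|P(x)|<|P(y)|\) by
  Lemma~\ref{lem:rotation} applied to \(\neg\alpha\in B\).
\end{proof}

\begin{lemma}[Truth lemma]\label{lem:truth}
  Let each world \(u\) of a Kripke model be labelled with a type \(s(u)\) so that
  \begin{enumerate}
    \item[(a)] the literals in \(s(u)\) are true at \(u\);
    \item[(b)] \(s(u)\allows s(v)\) for every successor \(v\) of \(u\);
    \item[(c)] if \(\Diamond\alpha\in s(u)\), then \(\alpha\in s(v)\) for some
      successor \(v\) of \(u\).
  \end{enumerate}
  Then every formula in \(s(u)\) is true at \(u\).
\end{lemma}
\begin{proof}
  We use induction on the formula. Literals are covered by (a) and diamonds by (c).
  The cases \(\top,\bot,\wedge,\vee\) hold because types come from maximal consistent
  sets. If \(\Box\alpha\in s(u)\), then \(\alpha\in(P_{s(u)})_1\cap\Phi\), so by (b)
  the label of every successor of \(u\) contains \(\alpha\).
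\end{proof}

This already gives the known finite model property (cf.~\cite{sacchetti,iwata}).

\begin{corollary}\label{cor:fmp}
  Every \(\wGL\)-consistent formula is true at some world of a \(\wGL\)-model.
\end{corollary}
\begin{proof}
  As \(\phi\) was an arbitrary formula in NNF, it is enough to treat \(\phi\).
  Take the types as worlds, each labelled by itself, with relation \(\prec\), and let
  \(p\) be true at \(s\) iff \(p\in s\).
  Ranks increase along \(\prec\), so there are no cycles.
  By Lemma~\ref{lem:types}, this is a \(\wGL\)-model to which Lemma~\ref{lem:truth}
  applies. If \(\phi\) is consistent, some type contains it.
\end{proof}

\subsection{Interpolant}

Fix a set \(V\) of literals. For each type \(s\) we define a formula \(\iota_s\) whose
intended meaning is that the current world can be labelled with \(s\), once the
literals outside \(V\) are disregarded.
Its conjunct \(\delta_s\) takes care of conditions (a) and (c) of the truth lemma, and
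its conjunct \(\beta_{P_s}\) takes care of (b).

\begin{definition}[Interpolant]\label{def:interpolant}
  For all types \(s\) and profiles \(P\), let
  \begin{align*}
    \delta_s&=\bigwedge(T_s\cap V)\;\wedge
      \bigwedge_{\Diamond\alpha\in s}
      \Diamond\bigvee\set{\iota_t\mid s\prec t,\ \alpha\in t},\\
    \varepsilon_P&=\bigvee\set{\delta_t\mid P\allows t,\ P_t=\rho P}\;\vee\;
      \bigvee\set{\iota_t\mid P\allows t,\ |P_t|>|P|},\\
    \beta_P&=\Box\varepsilon_P\wedge\Box^2\varepsilon_{\rho P}\wedge\dots\wedge
      \Box^n\varepsilon_{\rho^{n-1}P},\\
    \iota_s&=\delta_s\wedge\beta_{P_s}.
  \end{align*}
  Finally, let \(\iota=\bigvee\set{\iota_s\mid\phi\in s}\).
\end{definition}

This is a recursion on \(k\), from \(n|B|\) down to \(0\). At stage \(k\) the four lines
are carried out in order, for all \(s\) and \(P\) with \(|P_s|=|P|=k\).
Each line refers only to earlier lines of the same stage and to formulas \(\iota_t\)
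with \(|P_t|>k\).

\begin{lemma}\label{lem:implied}
  \(x\models\iota_{\tp(x)}\) for every \(x\). Consequently \(\vdash\phi\to\iota\).
\end{lemma}
\begin{proof}
  We use downward induction on \(k=|P(x)|\).
  By Lemma~\ref{lem:types}(3) and the induction hypothesis,
  \(y\models\delta_{\tp(y)}\) for every \(y\) with \(|P(y)|=k\).
  Combining this with the induction hypothesis for larger ranks, we get
  \begin{equation}\label{eq:eps}
    y\models\varepsilon_Q\qquad\text{whenever }|Q|=k\text{ and }Q\allows\tp(y).
  \end{equation}
  Let \(P=P(x)\) and consider a path \(xR_cy_0R_c\cdots R_cy_i\) with \(0\leq i<n\).
  Lemma~\ref{lem:types}(2) gives \(P\allows\tp(y_0)\), and in particular
  \(\rho P\subseteq P(y_0)\).
  Repeating this along the path gives \(\rho^iP\allows\tp(y_i)\), so
  \(y_i\models\varepsilon_{\rho^iP}\) by~\eqref{eq:eps}.
  Hence \(x\) satisfies \(\beta_P\) as well as \(\delta_{\tp(x)}\).

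  If \(\phi\in x\), then \(\iota_{\tp(x)}\) is a disjunct of \(\iota\).
  So \(\phi\to\iota\) is true throughout the canonical model.
\end{proof}

To keep the recursion wellfounded, the first half of \(\varepsilon_P\) contains
\(\delta_t\) where one would like to have \(\iota_t\).
The next lemma recovers the omitted conjunct.

\begin{lemma}\label{lem:unfold}
  \(\vdash\beta_P\to\Box\bigvee\set{\iota_t\mid P\allows t}\).
\end{lemma}
\begin{proof}
  Since \(\rho^nP=P\), the formula \(\Box\beta_{\rho P}\) is equivalent to
  \[
    \Box^2\varepsilon_{\rho P}\wedge\dots\wedge\Box^n\varepsilon_{\rho^{n-1}P}
    \wedge\Box^{n+1}\varepsilon_P.
  \]
  The first \(n-1\) conjuncts occur in \(\beta_P\), and the last follows from
  \(\Box\varepsilon_P\) by Lemma~\ref{lem:trans}.
  Thus \(\vdash\beta_P\to\Box(\varepsilon_P\wedge\beta_{\rho P})\).
  It remains to note that \(\delta_t\wedge\beta_{\rho P}\) is \(\iota_t\) when
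  \(P_t=\rho P\).
\end{proof}

\begin{theorem}\label{thm:ulip}
  The formula \(\iota\) is a uniform Lyndon interpolant of \(\phi\) over \(V\).
  Hence uniform Lyndon interpolation holds for \(\wGL\), for every \(n\geq1\).
\end{theorem}
\begin{proof}
  The formula \(\iota\) is in NNF and its literals lie in \(\Phi\cap V\).
  This is condition~1 of Definition~\ref{def:ulip}, and condition~2 is
  Lemma~\ref{lem:implied}.

  For condition~3, let \(\vdash\phi\to\psi\), where \(\lit(\psi)\subseteq V\) and,
  without loss of generality, \(\psi\) is in NNF.
  Let \(M\) be a \(\wGL\)-model with relation \(R\), and let \(M,w_0\models\iota\).
  By Corollary~\ref{cor:fmp}, applied to \(\iota\wedge\neg\psi\), it suffices to show
  that \(M,w_0\models\psi\).
  Choose a type \(s_0\) with \(\phi\in s_0\) and \(M,w_0\models\iota_{s_0}\).
  Define a model \(N\) as follows.
  \begin{itemize}
    \item Its worlds are the pairs \((s,w)\) of a type and a world of \(M\) such that
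      \(M,w\models\iota_s\).
    \item The world \((t,v)\) is a successor of \((s,w)\) iff \(s\allows t\) and
      \(wRv\).
    \item At \((s,w)\), a variable \(p\) is true if \(p\in s\), is false if
      \(\neg p\in s\), and otherwise has the same value as at \(w\).
  \end{itemize}
  The model \(N\) is finite. It has no cycles because \(R\) has none, and it is
  \(n\)-transitive because \(\allows\) and \(R\) are. So \(N\) is a \(\wGL\)-model.

  Label \((s,w)\) with \(s\). Conditions (a) and (b) of Lemma~\ref{lem:truth} hold by
  definition. For (c), let \(\Diamond\alpha\in s\).
  Since \(M,w\models\delta_s\), there are \(t\) and \(v\) with \(s\prec t\),
  \(\alpha\in t\), \(wRv\) and \(M,v\models\iota_t\); then \((t,v)\) is the required
  successor.
  Therefore \(N,(s_0,w_0)\models\phi\), and Lemma~\ref{lem:sound} gives
  \(N,(s_0,w_0)\models\psi\).

  We finish by showing, for all worlds \((s,w)\) of \(N\) and all \(\chi\) in NNF with
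  \(\lit(\chi)\subseteq V\), that
  \[
    N,(s,w)\models\chi\qquad\text{implies}\qquad M,w\models\chi.
  \]
  We use induction on \(\chi\). A literal of \(V\) that is true at \((s,w)\) either has
  its value from \(w\) or belongs to \(s\). In the latter case it is a conjunct of
  \(\delta_s\), so it is again true at \(w\).
  The cases \(\top,\bot,\wedge,\vee\) are immediate, and so is \(\Diamond\), because
  successors in \(N\) project to successors in \(M\).
  Finally, let \(N,(s,w)\models\Box\gamma\) and \(wRv\).
  Since \(M,w\models\beta_{P_s}\), Lemmas~\ref{lem:unfold} and~\ref{lem:sound} give a
  type \(t\) with \(s\allows t\) and \(M,v\models\iota_t\).
  Then \((t,v)\) is a successor of \((s,w)\) in \(N\), so it satisfies \(\gamma\).
  By the induction hypothesis, \(M,v\models\gamma\).
\end{proof}

\begin{corollary}\label{cor:size}
  Let \(m\) be the number of formulas in \(\Phi\) that begin with \(\Box\) or
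  \(\Diamond\). Then \(\iota\) has modal depth at most \(n(n+1)m+n\) and has
  \(2^{O(n|\Phi|)}\) distinct subformulas.
  It can be computed from \(\phi\) and \(\lit(\phi)\cap V\).
\end{corollary}
\begin{proof}
  We have \(|B|\leq m\). At the first stage of Definition~\ref{def:interpolant}, a type
  has rank \(n|B|\) and so contains no formula \(\Diamond\alpha\).
  Hence this stage produces depth at most \(n\).
  Each of the at most \(nm\) later stages adds at most \(n+1\).
  There are at most \(2^{|\Phi|+nm}\) types and \(2^{nm}\) profiles, and each defining
  clause adds a number of subformulas polynomial in \(n\), \(|\Phi|\) and the number of
  types.
  Finally, a pair \((T,P)\) is a type iff the finite conjunction describing it is
  consistent. Consistency is decidable by Lemma~\ref{lem:sound} and
  Corollary~\ref{cor:fmp}, since the model built there has computably bounded size.
\end{proof}

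\section*{Conclusion and future work}

Both proofs rest on the fact that a modal step either rotates the profile or raises its
rank, and that L\"ob's axiom lets us raise the rank whenever a witness is needed.
For cut elimination this gives termination. For interpolation it leaves only the pure
rotations, which repeat after \(n\) steps and are covered by the \(n\) conjuncts of
\(\beta_P\).

We have not examined whether the quadratic dependence on \(n\) in the depth bound is
necessary. It would also be natural to try the construction on the variant of
interpolation proposed in~\cite{source}, in which the shared vocabulary restricts the
depths at which variables occur.

\begin{thebibliography}{99}

\bibitem{six}
N.~Bezhanishvili, B.~ten Cate and R.~Iemhoff.
Six proofs of interpolation for the modal logic K.
arXiv:2510.16398, 2025.

\bibitem{bdv}
P.~Blackburn, M.~de Rijke and Y.~Venema.
\emph{Modal Logic}. Cambridge University Press, 2001.

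\bibitem{grs}
R.~Gor\'e, R.~Ramanayake and I.~Shillito.
Cut-elimination for provability logic by terminating proof-search: formalised and
deconstructed using Coq.
In \emph{TABLEAUX 2021}. Springer, 2021.

\bibitem{iwata}
S.~Iwata.
Interpolation properties for Sacchetti's logics.
In \emph{Advances in Mathematical Logic}. Springer, 2021.
See also \emph{Some results on modal logics having arithmetical interpretations},
doctoral thesis, Kobe University, 2020.

\bibitem{jerabek}
E.~Je\v{r}\'abek.
Frege systems for extensible modal logics.
\emph{Annals of Pure and Applied Logic} 142, 2006.

\bibitem{kurahashi}
T.~Kurahashi.
Uniform Lyndon interpolation property in propositional modal logics.
\emph{Archive for Mathematical Logic} 59, 2020. arXiv:1809.00943.

\bibitem{ko}
T.~Kurahashi and Y.~Okawa.
Effectively constructible fixed points in Sacchetti's modal logics of provability.
Preprint, 2018.

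\bibitem{sacchetti}
L.~Sacchetti.
The fixed point property in modal logic.
\emph{Notre Dame Journal of Formal Logic} 42, 2001.

\bibitem{sv}
G.~Sambin and S.~Valentini.
The modal logic of provability. The sequential approach.
\emph{Journal of Philosophical Logic} 11, 1982.

\bibitem{shavrukov}
V.~Yu.~Shavrukov.
Subalgebras of diagonalizable algebras of theories containing arithmetic.
\emph{Dissertationes Mathematicae} 323, 1993.

\bibitem{source}
B.~Sierra Miranda and T.~Studer.
Proof theory and interpolation for Sacchetti's logics.
arXiv:2607.06359, 2026.

\bibitem{visser}
A.~Visser.
Uniform interpolation and layered bisimulation.
In \emph{G\"odel '96}, Lecture Notes in Logic 6. Springer, 1996.

\end{thebibliography}
\end{document}
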